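\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{conjecture}{Kaye's Conjecture}
\newtheorem*{maintheorem*}{Main Theorem}
\newcommand{\PA}{{\rm PA}}
\newcommand{\Aut}{\mathop{\rm Aut}}
\newcommand{\Scl}{\mathop{\rm Scl}}
\newcommand{\Th}{\mathop{\rm Th}}

\begin{document}

\begin{abstract}
The automorphism group of a countable arithmetically saturated model of true arithmetic has exactly one nontrivial proper normal subgroup, which proves Kaye's conjecture for these models. For every countable computably saturated model of \PA, the automorphism group has a least nontrivial normal subgroup, and this subgroup is simple.
\end{abstract}

\title[Normal subgroups and true arithmetic]{The normal subgroups of the automorphism group of a model of true arithmetic}
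\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The problem treated in this article belongs to the study of the automorphism groups of countable computably saturated (also called recursively saturated) models of Peano Arithmetic. These groups are large, and one would like to know their normal subgroups. Some are visible at once, since an automorphism can be required to leave an initial part of the model alone. The question is whether there are any others. We refer the reader to \cite{KS} for background.

\begin{definition}\rm
Suppose that $M$ is a countable computably saturated model of \PA, and let $G=\Aut(M)$.
\begin{enumerate}
\item For $a\in M$, the group $G_a$ is the stabilizer of $a$, and $G_{(a)}$ is the pointwise stabilizer of the interval $[0,a]$.
\item For a cut $I$, the group $G_{(I)}$ is the pointwise stabilizer of $I$, and $G_{(>I)}$ is the union of the $G_{(a)}$ for $a>I$.
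\item A cut is {\it invariant} if every automorphism maps it onto itself. An example is the cut $\Omega$ of elements lying below some definable element.
\end{enumerate}
\end{definition}

When $I$ is invariant, both $G_{(I)}$ and $G_{(>I)}$ are normal. The group $G$ is Polish, with the $G_a$ as basic open subgroups, and Kaye \cite{Kaye94} proved that every \emph{closed} normal subgroup has the form $G_{(I)}$ (see also Schmerl \cite{Schmerl}). For the remaining normal subgroups he proposed the following.

\begin{conjecture}
Every normal subgroup of $G$ is $G_{(I)}$ or $G_{(>I)}$ for some invariant cut $I$, where $I=M$ is allowed.
\end{conjecture}

To our knowledge, the conjecture has not been verified for any model. In a model of true arithmetic, that is, an elementary extension of the standard model $\omega$, we have $\Omega=\omega$, and the only invariant cuts are $\omega$ and $M$. Here Kaye's theorem says that every nontrivial normal subgroup is dense, while the conjecture says that the only proper one is $G_{(>\omega)}$. We shall prove this when the model is arithmetically saturated, and we shall identify the bottom of the lattice of normal subgroups for every model.

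\begin{maintheorem}\label{Main}
Let $M$ be a countable computably saturated model of \PA, and let $G=\Aut(M)$.
\begin{enumerate}
\item If $g\neq 1$, then every element of $G_{(>\Omega)}$ is a product of at most $8$ conjugates of $g$ and $g^{-1}$. The group $G_{(>\Omega)}$ is simple, and it is the least nontrivial normal subgroup of $G$.
\item If $M$ is an arithmetically saturated model of true arithmetic and $g\notin G_{(>\omega)}$, then every element of $G$ is a product of at most $48$ conjugates of $g$ and $g^{-1}$. The normal subgroups of $G$ are exactly $1$, $G_{(>\omega)}$ and $G$.
\end{enumerate}
\end{maintheorem}

We do not prove the conjecture for the other computably saturated models. For them we have only statement (1), and Theorem \ref{Limit} shows where our method stops.

The argument shares its use of back-and-forth with the one by which Gitman and Hamkins \cite{GH} verified the multiverse axioms. Their key lemma is that countable computably saturated models with the same theory and standard system are isomorphic. We use an analogous lemma over an initial segment. We exchange $g$ for conjugates whose product pushes everything upward, and we run that product backwards until any given element has fallen into a segment where we have control. Two further ingredients are borrowed. The handling of cofinal orbits is modeled on the work of Higman \cite{Higman} and Holland \cite{Holland} on automorphisms of linear orders. The final category argument is Lascar's \cite{Lascar}, as used also by Tent and Ziegler \cite{TZ}. Those category arguments rest on a stationary notion of independence, which we do not have here, and Lemma \ref{Dense} serves in its place.

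\section{Computably Saturated Models of Arithmetic}

Throughout, $M$ is a countable computably saturated model of \PA, and $G=\Aut(M)$. The complete type of any tuple is coded in $M$, and so $M$ realizes every finitely realizable type, with finitely many parameters, that is computable from the complete type of a tuple (see \cite{Kaye91}). We refer to this fact simply as saturation. Finite tuples will be identified with their codes when convenient. We write $f^v$ for $vfv^{-1}$.

Let $\Scl(a)$ be the set of values $t(a)$ of Skolem terms, and write $a\ll b$ when all of these are less than $b$. Thus $b>\Omega$ just in case $0\ll b$. Since $\max_{y\le a}t(y)$ belongs to $\Scl(a)$, the relation $a\ll b$ persists when $a$ is decreased or $b$ is increased, and its negation is transitive. We write $a\equiv b$ when $a$ and $b$ have the same type, and $a\equiv_\delta b$ when they have the same type over the set $[0,\delta]$.

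We need one standard construction, that of MacDowell and Specker in the form given by Gaifman \cite{Gaifman} (see \cite[Chapters 2 and 3]{KS}). It provides a sequence of formulas, computable from $\Th(M)$, defining unbounded sets $X_0\supseteq X_1\supseteq\cdots$ with the following property. For every formula $\varphi(u,x)$ there is $n$ such that, for each $u\in M$, the truth value of $\varphi(u,x)$ is eventually constant on $X_n$. Fix such a sequence and let $P=\bigcap_n X_n$. Every automorphism preserves $P$.

\begin{lemma}\label{P}
For every $a$ there is $c\in P$ with $a\ll c$, and if $a\ll b$, then we may also have $c\ll b$. If $c,c'\in P$ and $a\ll c,c'$, then $c\equiv_a c'$.
\end{lemma}

\begin{proof}
The first assertion follows by saturation, since finitely many of the requirements on $c$ are met by an element of $X_n\cap\Scl(a)$ for suitable $n$. For the second, fix a formula and the corresponding $X_n$. The points beyond which its instances with parameters in $[0,a]$ are constant on $X_n$ have an upper bound in $\Scl(a)$, and both $c$ and $c'$ lie above this bound.
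\end{proof}

The next lemma is the version over an initial segment of the key lemma of \cite{GH}. It is due to Smory\'nski \cite{Smorynski}, Kotlarski \cite{Kotlarski} and Vencovsk\'a; see \cite{FKWY} for these attributions and for a recent descendant.

\begin{keylemma}\label{Key}
If $\gamma\ll\delta$ and $a\equiv_\delta b$, then some $k\in G_{(\gamma)}$ has $k(a)=b$.
\end{keylemma}

\begin{proof}
We go back and forth, keeping the two tuples equivalent over $[0,\delta]$ for some $\delta\gg\gamma$, which may decrease at each step. Given $a\equiv_\delta b$ and $c$, choose $\delta'$ with $\gamma\ll\delta'\ll\delta$. Consider the computable type in $x$ consisting of the formulas
$$\forall\bar y\le\delta'\ \bigl(\varphi(\bar y,b,x)\leftrightarrow\varphi(\bar y,a,c)\bigr).$$
For finitely many $\varphi$, the sets $\{\bar y\le\delta'\mid\varphi(\bar y,a,c)\}$ have codes below $\delta$. That some element gives rise to these sets is a statement about $a$ with parameters below $\delta$, and so it holds of $b$ as well. Thus the type is realized by some $c'$, and $(a,c)\equiv_{\delta'}(b,c')$. The back step is symmetric. The resulting automorphism fixes each $y\le\gamma$, because the formula $x=y$ is preserved at every step.
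\end{proof}

Let us call a sequence $c_0\ll c_1\ll\cdots$ of elements of $P$ a {\it ladder} if it is cofinal in $M$. Ladders are not required to be coded in $M$.

\begin{lemma}\label{Ladder}
If $c,c'\in P$ and $\gamma\ll c,c'$, then some element of $G_{(\gamma)}$ sends $c$ to $c'$. If $(c_n)$ and $(c_n')$ are ladders and $\gamma\ll c_0,c_0'$, then some element of $G_{(\gamma)}$ sends $c_n$ to $c_n'$ for all $n$.
\end{lemma}

\begin{proof}
For the first assertion, choose $\delta$ with $\gamma\ll\delta\ll\min(c,c')$. Then $c\equiv_\delta c'$ by Lemma \ref{P}, and Lemma \ref{Key} applies.

For the second, begin with $k_0\in G_{(\gamma)}$ sending $c_0$ to $c_0'$. Suppose that $k_n(c_n)=c_n'$. Both $k_n(c_{n+1})$ and $c'_{n+1}$ belong to $P$ and are $\gg c_n'$, so some $j\in G_{(c_n')}$ sends the former to the latter. Let $k_{n+1}=jk_n$. The maps $k_m$ for $m\ge n$ agree on $[0,c_n]$ and carry it onto $[0,c_n']$. Their pointwise limit is therefore an automorphism, as desired.
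\end{proof}

By the forward and backward orbits of $a$ under $f$ we mean the sets of points $f^n(a)$ and $f^{-n}(a)$, respectively, for $n\ge0$. A forward orbit can often be made cofinal at no cost lower down.

\begin{lemma}\label{Cofinal}
If $f\in G$ and $a\le\gamma\ll f(a)$, then there is $k\in G_{(\gamma)}$ such that the forward orbit of $a$ under $fk$ is cofinal.
\end{lemma}

\begin{proof}
Choose a ladder $(e_n)$ with $\gamma\ll e_0\le f(a)$ and $\gamma\ll f^{-1}(e_1)$. The points $f^{-1}(e_{n+1})$ also form a ladder, so there is $k\in G_{(\gamma)}$ with $k(e_n)=f^{-1}(e_{n+1})$ for all $n$. Then $fk(a)=f(a)\ge e_0$ and $fk(e_n)=e_{n+1}$.
\end{proof}

The point of having a cofinal orbit is that we may then iterate backwards.

\begin{lemma}\label{Conjugate}
Suppose that $f,F\in G$ agree on $[0,c]$, that $f(c)>c$, and that the forward orbit of $c$ is cofinal under each of them. Then $F=f^w$ for some $w\in G_{(c)}$. Moreover, $w$ fixes every $a$ such that $F^{-n}(a)=f^{-n}(a)$ for all $n\ge 0$.
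\end{lemma}

\begin{proof}
If $x\le f^n(c)$, then $f^{-n-1}(x)<c$, and so $Ff^{-n-1}(x)=f^{-n}(x)$. Hence $F^{n+1}f^{-n-1}$ and $F^nf^{-n}$ agree on $[0,f^n(c)]$. Let $w(x)$ be the eventual value of $F^nf^{-n}(x)$. On $[0,f^n(c)]$ the map $w$ coincides with an automorphism carrying that interval onto $[0,F^n(c)]$. Since both orbits are cofinal, $w$ is an automorphism. The equation $wf=Fw$ and the assertions about fixed points are immediate from the definition.
\end{proof}

Finally, we must see that a nontrivial automorphism moves points a long way. The following is a variant of the moving gaps lemma of Kotlarski \cite{Kotlarski}.

\begin{lemma}\label{Moving}
Suppose that $s_0<s_1<\cdots<s_{2E}$ is a sequence coded in $M$, and that $g\in G$ moves some element less than $E$. Then there are consecutive terms $\alpha<\beta$ of the sequence such that $g(\alpha)\ge\beta$ or $g^{-1}(\alpha)\ge\beta$.
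\end{lemma}

\begin{proof}
Otherwise $s_{2i}<g(s_{2i+1})<s_{2i+2}$ for every $i<E$. The set $S=\{s_{2i+1}\mid i<E\}$ is coded, and hence so is its image under $g$. This image has exactly one element in each interval $(s_{2i},s_{2i+2})$ and no others, so by induction in $M$ its $i$th element is $g(s_{2i+1})$. But $s_{2i+1}$ is the $i$th element of $S$, and so $g(s_{2i+1})$ is the $g(i)$th element of the image. Thus $g(i)=i$ for all $i<E$, a contradiction.
\end{proof}

\section{Arithmetically Saturated Models of True Arithmetic}

The model $M$ is {\it arithmetically saturated} if it realizes every finitely realizable type, with finitely many parameters, that is arithmetical in the complete type of those parameters. For computably saturated models this is equivalent to $\omega$ being a strong cut, meaning that the nonstandard values among the terms $s_n$, $n\in\omega$, of any coded sequence have a nonstandard lower bound (see \cite{KKK,KS}). In this section we assume that $M$ is an arithmetically saturated model of true arithmetic. In particular, Lemma \ref{P} provides for every nonstandard $\delta$ a nonstandard $\gamma\ll\delta$.

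\begin{lemma}\label{Homogeneous}
If $a\equiv b$, then some element of $G_{(>\omega)}$ sends $a$ to $b$. Thus $G_{(>\omega)}$ is dense in $G$. It is a proper subgroup.
\end{lemma}

\begin{proof}
We have $a\equiv_n b$ for all standard $n$, and so by saturation $a\equiv_\delta b$ for some nonstandard $\delta$. Now apply Lemma \ref{Key}.

For any $a$ and nonstandard $\delta$, the pigeonhole principle and saturation give distinct $c,c'\le\delta$ with $(a,c)\equiv(a,c')$. So $G_{(\delta)}$ contains no $G_a$. Being a closed subgroup, it is nowhere dense, and therefore $G_{(>\omega)}$ is meager.
\end{proof}

We say that $\alpha$ is {\it infinitesimal over} $x$ if it is nonstandard and less than every nonstandard element of $\Scl(x)$. Such elements exist by arithmetic saturation. A pair $(\alpha,\beta)$ is {\it wide over} $x$ if $\alpha$ is infinitesimal over $x$ and $t(\alpha,x)<\beta$ for every Skolem term $t$ such that $t(\,\cdot\,,x)$ maps $\omega$ into $\omega$. Wide pairs can be stretched.

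\begin{lemma}\label{Stretch}
Suppose that $(\alpha,\beta)$ is wide over $x$, that $z$ is infinitesimal over $x$, and that $y$ is nonstandard. Then some $k\in G_x$ has $k(\alpha)<y$ and $k(\beta)>z$.
\end{lemma}

\begin{proof}
By saturation and Lemma \ref{Homogeneous}, it suffices to show that whenever $\varphi(\alpha,\beta,x)$ holds, then so does $\varphi(n,b,x)$ for some standard $n$ and some $b>z$. Suppose not. Let $B_n=\{b\mid\varphi(n,b,x)\}$ for $n\in M$, and let $t(n,x)$ be the largest element of $B_n$, or $0$ if there is none. For standard $n$ we have $B_n\subseteq[0,z]$, and so $t(n,x)$ is an element of $\Scl(x)$ not exceeding $z$, and hence is standard. The least $n$ for which $B_n$ is unbounded, if there is one, is a nonstandard element of $\Scl(x)$ and therefore exceeds $\alpha$. So $B_\alpha$ is bounded and $\beta\le t(\alpha,x)$, contrary to wideness.
\end{proof}

An automorphism $f$ is {\it expanding} if some nonstandard element has a backward orbit coinitial in $M\setminus\omega$ and a forward orbit cofinal in $M$. Since $f$ preserves the order, the same is then true of every nonstandard element. We shall also use the following observation.
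\begin{equation}\tag{$*$}
\text{If the backward orbit of $a>\omega$ is coinitial in $M\setminus\omega$, then $a\ll f(a)$.}
\end{equation}
Indeed, if $a\not\ll f(a)$, then $f^{-n}(a)\not\ll a$ for all $n$ by transitivity, and so the orbit stays above any nonstandard $\gamma\ll a$.

\begin{lemma}\label{Expanding}
If $g\notin G_{(>\omega)}$, then there is an expanding automorphism $g_0g_1k$, where $g_0$ and $g_1$ are conjugates of $g$ or $g^{-1}$, and $k\in G_{(>\omega)}$.
\end{lemma}

\begin{proof}
Fix $x$, and consider the type asserting that $s$ codes an increasing sequence of nonstandard length, all of whose consecutive pairs are wide over $x$. The set of terms $t$ with $t(x)$ nonstandard and the set of terms $t$ with $t(\,\cdot\,,x)$ mapping $\omega$ into $\omega$ are arithmetical in the type of $x$, and hence so is our type. It is finitely realized by standard sequences, and so it is realized. Since $g$ moves arbitrarily small nonstandard elements, Lemma \ref{Moving} yields $\alpha$ such that $(\alpha,g(\alpha))$ or $(\alpha,g^{-1}(\alpha))$ is wide over $x$. A pair that is wide over $(x,x')$ is wide over both $x$ and $x'$, so one of the two alternatives is available for every $x$. Replacing $g$ by its inverse if necessary, we assume that it is the first.

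We build automorphisms $v_0$ and $v_1$ as unions of finite elementary maps, together with nonstandard elements $z_0>z_1>\cdots$. Stage $n$ extends $v_i$, where $i$ is the parity of $n$, and on entering this stage $z_n$ will be infinitesimal over the current range of $v_i$. We begin with empty maps and any nonstandard $z_0$.

At stage $n$, let $x$ be the current domain of $v_i$, and extend the current map to an automorphism $v$. Choose $\alpha$ with $(\alpha,g(\alpha))$ wide over $x$. Choose $y$ infinitesimal over the current range of $v_{1-i}$, less than $z_n$, and less than the $n$th element in a fixed enumeration of $M\setminus\omega$. Since $v^{-1}(z_n)$ is infinitesimal over $x$, Lemma \ref{Stretch} allows us to compose $v$ on the right with an element of $G_x$ so as to have
$$v(\alpha)<y\qquad\text{and}\qquad v(g(\alpha))>z_n.$$
Let $z_{n+1}=v(\alpha)$. Extend $v_i$ to a finite restriction of $v$ having $\alpha$ and $g(\alpha)$ in its domain, and having the first $n$ elements of a fixed enumeration of $M$ in both its domain and its range. This completes the stage.

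Let $g_i=g^{v_i}$. Then $g_i(z_{n+1})>z_n$ whenever $n$ has parity $i$, and so $g_0g_1(z_{2n+2})>z_{2n}$. Thus the backward orbit of $z_0$ under $g_0g_1$ is coinitial in $M\setminus\omega$. By $(*)$ and Lemma \ref{Cofinal}, there is $k\in G_{(z_0)}$ such that the forward orbit of $z_0$ under $g_0g_1k$ is cofinal. The backward orbit lies in $[0,z_0]$ and is unaffected by $k$.
\end{proof}

We come to the central lemma. The difficulty is that a conjugating map fixing $a$ commits us to the entire backward orbit of $a$, which is not coded in $M$. We get around this by moving that orbit to a place where it does no harm.

\begin{lemma}\label{Dense}
Suppose that $f_1$ and $f_2$ are expanding and congruent modulo $G_{(>\omega)}$. Then for every $a\in M$, the set
$$D=\{\,(f_2^{\,w})^{-1}f_1^{\,v}\mid v,w\in G_a\,\}$$
is dense in some nonempty open subset of $G$.
\end{lemma}

\begin{proof}
By pairing $a$ with a nonstandard element, we may assume that $a$ is nonstandard. Let $r=f_2^{-1}f_1$, and fix a nonstandard $\delta$ with $r\in G_{(\delta)}$. The points
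$$z_n=f_1^{-1}f_2^{-n}(a)\qquad(n\ge0)$$
form a decreasing sequence coinitial in $M\setminus\omega$. Choose $m$ such that $z_n\le\delta$ for $n\ge m$, and let $d$ code the tuple
$$a,\ \delta,\ z_0,\dots,z_{m-1},\ r(z_0),\dots,r(z_{m-1}).$$
We shall show that $D$ is dense in the open set $\{h\mid h(d)=r(d)\}$. Fix such an $h$ and any $x\in M$, and let $y=h(x)$. We must find an element of $D$ sending $x$ to $y$. We may assume that $d\in\Scl(x)$.

\smallskip
{\it Step 1: moving the orbit.} Choose $\eta$ infinitesimal over $d$ and a nonstandard $\gamma\ll\eta$. Choose $l\ge m$ such that $z_n\le\gamma$ for $n\ge l$, and let $\bar z=(z_m,\dots,z_{l-1})$. We claim that there are $\bar z'$ and $\eta'$ with
$$(d,\bar z',\eta')\equiv(d,\bar z,\eta)\qquad\text{and}\qquad(x,\bar z')\equiv_{\eta'}(y,\bar z').$$
By saturation, it suffices to meet the second requirement together with a single formula $\varphi$ true of $(d,\bar z,\eta)$. Let $j$ be least such that $\varphi(d,\bar u,j)$ holds for some $\bar u$ with entries at most $\delta$, and let $\bar u$ be the least such tuple. Both belong to $\Scl(d)$. Since $j\le\eta$, the number $j$ is standard. Since $h$ agrees with $r$ on $\Scl(d)$ and $r$ fixes $[0,\delta]$ pointwise, $h$ fixes $\bar u$. So $h$ itself witnesses $(x,\bar u)\equiv_j(y,\bar u)$, and the claim is proved.

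By Lemma \ref{Homogeneous}, choose $k\in G_d$ sending $(\bar z,\eta)$ to $(\bar z',\eta')$. Since $k(\gamma)\ll\eta'$, Lemma \ref{Key} gives $h'\in G_{(k(\gamma))}$ that fixes $\bar z'$ and sends $x$ to $y$. We check that $h'$ and $r^k$ agree at every point $k(z_n)$. If $n\ge m$, then both fix it. If $n<m$, then $k$ fixes $z_n$ and $r(z_n)$, and because $z_n\in\Scl(d)\subseteq\Scl(x)$, we have
$$h'(z_n)=h(z_n)=r(z_n)=r^k(z_n).$$

Now $k$ fixes $a$, so replacing $f_1$ and $f_2$ by $f_1^k$ and $f_2^k$ leaves $D$ unchanged, while it replaces $r$ by $r^k$ and $z_n$ by $k(z_n)$. After this replacement, we have $h'\in G_{(>\omega)}$ with $h'(x)=y$ and $h'(z_n)=r(z_n)$ for all $n$.

\smallskip
{\it Step 2: finding the conjugates.} Let $f_2'=f_1h'^{-1}$. Then $f_2'(y)=f_1(x)$, and
$$f_2'^{-1}\bigl(f_2^{-n}(a)\bigr)=h'(z_n)=r(z_n)=f_2^{-n-1}(a).$$
So $a$ has the same backward orbit under $f_2'$ as under $f_2$, point for point. By $(*)$, both $f_1(a)$ and $f_2'(a)$ are $\gg a$, and we may choose $e\in P$ below them both with $a\ll e$. Let $b=\max(a,x,y)$. By Lemma \ref{Ladder}, some $p\in G_{(a)}$ has $p(e)\gg b$, and consequently $pf_1(a)\gg b$ and $pf_2'(a)\gg b$. By Lemma \ref{Cofinal}, there are $k_1,k_2\in G_{(b)}$ such that the forward orbit of $a$ is cofinal under each of
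$$F_1=pf_1k_1\qquad\text{and}\qquad F_2=pf_2'k_2.$$

On $[0,a]$ we have $F_1^{-1}=f_1^{-1}$ and $F_2^{-1}=f_2'^{-1}$. Hence $F_i^{-n}(a)=f_i^{-n}(a)$ for $i=1,2$ and all $n\ge0$, and in particular $F_i$ is expanding. Also $F_i$ is congruent to $f_i$ modulo $G_{(>\omega)}$, so the two agree on a nonstandard initial segment. By Lemma \ref{Conjugate}, there are $v,w\in G_a$ with $F_1=f_1^{\,v}$ and $F_2=f_2^{\,w}$. Finally,
$$F_1(x)=pf_1(x)=pf_2'(y)=F_2(y),$$
and so $F_2^{-1}F_1$ is an element of $D$ sending $x$ to $y$.
\end{proof}

\section{Proof of Main Theorem}

We now have everything needed for the main theorem, whose statement we recall.

\begin{maintheorem*}
Let $M$ be a countable computably saturated model of \PA, and let $G=\Aut(M)$.
\begin{enumerate}
\item If $g\neq 1$, then every element of $G_{(>\Omega)}$ is a product of at most $8$ conjugates of $g$ and $g^{-1}$. The group $G_{(>\Omega)}$ is simple, and it is the least nontrivial normal subgroup of $G$.
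\item If $M$ is an arithmetically saturated model of true arithmetic and $g\notin G_{(>\omega)}$, then every element of $G$ is a product of at most $48$ conjugates of $g$ and $g^{-1}$. The normal subgroups of $G$ are exactly $1$, $G_{(>\omega)}$ and $G$.
\end{enumerate}
\end{maintheorem*}

\begin{proof}
For statement (1) we use only the lemmas of Section 2. Suppose that $g$ moves an element less than $E$. Above any given point there is a coded sequence $s_0\ll s_1\ll\cdots\ll s_{2E}$ of elements of $P$. This follows by saturation, since finitely many of the requirements can be met by recursion inside one of the unbounded sets $X_n$. By Lemma \ref{Moving}, there are cofinally many $\alpha\in P$ with $\alpha\ll g(\alpha)$ or $\alpha\ll g^{-1}(\alpha)$. Replacing $g$ by its inverse if necessary, we obtain a ladder of the form
$$a_0\ll g(a_0)\ll a_1\ll g(a_1)\ll\cdots.$$

Consider first an automorphism $u\in G_{(c_0)}$ that fixes every term of some ladder $(c_n)$ with $c_0>\Omega$. Choose $c_n^*\in P$ with $c_n\ll c_n^*\ll c_{n+1}$. We may assume that $a_0>\Omega$, and we fix $\gamma>\Omega$ with $\gamma\ll a_0,c_0$. By Lemma \ref{Ladder}, there are elements of $G_{(\gamma)}$ carrying the displayed ladder to $c_0,c_0^*,c_1,c_1^*,\dots$ and to $c_0^*,c_1,c_1^*,c_2,\dots$. The corresponding conjugates $g_1$ and $g_2$ of $g$ satisfy $g_1(c_n)=c_n^*$ and $g_2(c_n^*)=c_{n+1}$. So $f=g_2g_1$ sends $c_n$ to $c_{n+1}$, and so does $uf$. Let $c=f^{-1}(c_0)$, so that $\Omega<c<c_0$. The maps $f$ and $uf$ agree on $[0,c]$, and the forward orbit of $c$ is cofinal under both. By Lemma \ref{Conjugate}, we have $uf=f^w$ for some $w\in G_{(c)}$. Thus $u=f^wf^{-1}$ is a product of four conjugates of $g$ and $g^{-1}$, and all the conjugating maps lie in $G_{(>\Omega)}$.

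Now let $h\in G_{(\delta)}$ be arbitrary, where $\delta>\Omega$. Choose a ladder $(c_n)$ with $\Omega<c_0<\delta$ such that both $h(c_n)$ and $h^{-1}(c_n)$ are $\ll c_{n+1}$ for all $n$. Let $c_n'=c_n$ for even $n$, and $c_n'=h(c_n)$ for odd $n$. This too is a ladder, and Lemma \ref{Ladder}, applied to the terms with $n\ge1$, gives $v\in G_{(c_0)}$ with $v(c_n)=c_n'$ for all $n$. Then $v$ fixes the ladder $c_0,c_2,c_4,\dots$, while $v^{-1}h$ belongs to $G_{(c_0)}$ and fixes the ladder $c_0,c_1,c_3,\dots$. By the previous paragraph, $h=v(v^{-1}h)$ is a product of eight conjugates of $g$ and $g^{-1}$.

The group $G_{(>\Omega)}$ is normal because $\Omega$ is invariant, and it is nontrivial by Lemma \ref{Ladder}. We have shown that every nontrivial normal subgroup contains it. Since all the conjugating maps belong to $G_{(>\Omega)}$, taking $g$ in this group shows that it is simple.

We turn to statement (2). By Lemma \ref{Expanding} and statement (1), there is an expanding $f$ that is a product of at most ten conjugates of $g$ and $g^{-1}$. Consider the continuous map
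$$\Phi\colon G\times G\to G,\qquad\Phi(v,w)=(f^w)^{-1}f^v,$$
and let $S$ be its image. Suppose that $U\subseteq G\times G$ is open and nonempty. By Lemma \ref{Homogeneous}, it contains a set $G_av_0\times G_aw_0$ with $v_0,w_0\in G_{(>\omega)}$. The automorphisms $f^{v_0}$ and $f^{w_0}$ are expanding and congruent modulo $G_{(>\omega)}$, and so $\Phi(U)$ is somewhere dense by Lemma \ref{Dense}. It follows that the preimage under $\Phi$ of a closed nowhere dense set is nowhere dense. By the Baire category theorem for $G\times G$, the set $S$ is not meager.

Being analytic, $S$ has the Baire property \cite[21.6]{Kechris}. Pettis's theorem \cite[9.9]{Kechris} states that if a nonmeager subset $S$ of a Polish group has the Baire property, then $S^{-1}S$ is a neighborhood of the identity. So $S^{-1}S$ contains some $G_b$, and every element of $G_b$ is a product of at most $40$ conjugates of $g$ and $g^{-1}$. Since $G_{(>\omega)}$ is dense, $G=G_{(>\omega)}G_b$, and statement (1) gives the bound of $48$.

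Thus a nontrivial normal subgroup contains $G_{(>\omega)}$, and if it contains anything more, then it is $G$. The three groups are distinct by statement (1) and Lemma \ref{Homogeneous}.
\end{proof}

One may ask whether the same argument covers further models. It cannot do so as it stands, because the automorphisms on which it depends exist only in the case we have treated.

\begin{theorem}\label{Limit}
A countable computably saturated model of \PA\ has an expanding automorphism if and only if it is an arithmetically saturated model of true arithmetic.
\end{theorem}

\begin{proof}
The backward implication follows from Lemmas \ref{Homogeneous} and \ref{Expanding}. Conversely, suppose that $f$ is expanding. It has no nonstandard fixed point, so all definable elements are standard and $M$ is a model of true arithmetic. Given $a$, saturation provides a nonstandard $\delta$ with $a\equiv_\delta f(a)$. If $t(a)\le\delta$, then $t(a)=t(f(a))=f(t(a))$, and so $t(a)$ is standard. Hence $\delta$ is a lower bound for the nonstandard elements of $\Scl(a)$. Taking $a$ to be the code of a sequence, we see that $\omega$ is strong.
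\end{proof}

For the remaining countable computably saturated models of true arithmetic, statement (1) reduces Kaye's conjecture to the single assertion that $G/G_{(>\omega)}$ is simple. For models with nonstandard definable elements, it reduces the conjecture to the determination of the normal subgroups of $G/G_{(>\Omega)}$. We leave both questions open.

\end{document}
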